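# Exact finite-size scaling at the dynamical phase transition of the long-range Ising chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the transverse-field Ising chain with Kac-normalized couplings $\propto 1/r^\alpha$ after a quench from the fully polarized state. Semiclassical simulations suggest that its dynamical phase transition has mean-field exponents for $\alpha\lesssim0.5$. We prove mean-field scaling for the exact quantum dynamics in the larger range $0\le\alpha<\alpha_*\simeq0.625$, and we compute the scaling function in closed form for averaging times $\ln N\ll T\le c\ln^2N$. The threshold is sharp for spin-wave production. Below it, the root-mean-square number of spin waves stays far below $\sqrt N$, the energy width of the quench. For $\alpha_*<\alpha<3/4$ it exceeds $\sqrt N$ within a time of order $\ln N$. We also prove that the ordered phase survives for times exponential in $N$, at every $h<1$ if $\alpha\le\alpha_*$ and in an explicit range of fields for every $\alpha<1$.

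## I. Introduction

A long-range ferromagnet that is suddenly exposed to a transverse field $h$ keeps its magnetization at weak fields and loses it at strong ones. This dynamical phase transition (DPT) is understood classically for infinite-range interactions [2,3]. For power-law interactions it has been found in tensor-network simulations [4] and in trapped ions [5].

Khasseh, Russomanno, Schmitt, Heyl and Fazio [1] asked whether the DPT is universal. Using the discrete truncated Wigner approximation for up to 1200 spins, they collapsed the time-averaged magnetization $\overline m_x$ onto a function of $(h-h_c)N^\delta$, divided by $\ln N$. Their fits give $h_c\simeq1$ and $\delta\simeq1/2$ for $\alpha=0,\,0.1,\,0.5$, and $\delta\simeq0.76$ for $\alpha=1$.

Existing analytical results do not settle the question. For $\alpha<1$, mean-field dynamics is exact at fixed time as $N\to\infty$ [6,7]. However, one critical oscillation already lasts a time of order $\ln N$, and the order parameter averages over many of them. Permutations of nearby spins are conserved for much longer [6], but they do not control long-wavelength spin waves. Spin-wave theories describe those modes approximately [7–11], and they predict instabilities or chaos near dynamical critical points [8,10]. To our knowledge, no finite-size scaling law for this DPT has been proved for any $\alpha>0$.

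In this work we prove that, for $0\le\alpha<\alpha_*$ and $\ln N\ll T\le c\ln^2N$,

$$\overline m_x(T)=\frac{2\pi\,\Phi\big((1-h)\sqrt N\big)+o(1)}{\ln N},\tag{1}$$

where $\Phi$ is the standard normal distribution function. Thus $h_c=1$ and $\delta=1/2$ exactly, and the whole scaling function is independent of $\alpha$.

Equation (1) has a simple reading. The quench produces a Gaussian energy distribution, and $\Phi$ is the fraction lying below the symmetry-restoring barrier. A trapped orbit has period $\frac14\ln N$ and accumulates $\int m_x\,dt=\pi/2$ per period. The difficulty is to show that spin waves do not spoil this picture long after the wave packet has spread.

Section II defines the model, and Section III develops the method. Section IV states and proves the results, and Section V concludes. Routine estimates are in the appendices.

## II. The model

We consider $N$ spins on a ring,

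$$H=-\sum_{i\ne j}J_{ij}\sigma_i^x\sigma_j^x-h\sum_i\sigma_i^z,\qquad J_{ij}\propto r_{ij}^{-\alpha},\quad 0\le\alpha<1 .$$

Here $r_{ij}$ is the periodic distance and $\sum_{i\neq j}J_{ij}=N-1$, as in [1]. The initial state $\psi_0$ is polarized along $+x$, and $\psi(t)=e^{-iHt}\psi_0$.

Let $\mathbf m=(X,Y,Z)=N^{-1}\sum_i\boldsymbol\sigma_i$. A bar denotes the average over $0\le t\le T$, so that $\overline m_x=\overline{\langle X\rangle}$. Except in Theorem 3 we work in the critical window

$$h=1+s/\sqrt N,\qquad |s|\le s_0 .$$

Constants $C,c>0$ do not depend on $N$ or $s$, and $N$ is large. Errors $O(\cdot)$ are in norm, and $\dot B=i[H,B]$ for operators.

Put $\tilde J_{ij}=J_{ij}-1/N$ for $i\ne j$ and $\tilde J_{ii}=0$, so that $\tilde J$ has zero row sums. Define $W^{\mu\nu}=\sum_{ij}\tilde J_{ij}\sigma_i^\mu\sigma_j^\nu$. After dropping a constant,

$$H=-NX^2-hNZ-W^{xx},\qquad \mathcal E:=1+H/N .\tag{2}$$

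Appendix A shows that $\|\tilde J\|\le C$ and that

$$\sum_j\tilde J_{ij}^2\le CN^{\gamma-1}\quad\text{for every }\gamma>\gamma_0:=\max(0,2\alpha-1).\tag{3}$$

It also shows that the largest eigenvalue of $\tilde J$ converges to

$$f=f(\alpha)=(1-\alpha)\int_0^1u^{-\alpha}\cos(\pi u)\,du ,$$

which increases strictly from 0 to 1. **We define $\alpha_*$ by $f(\alpha_*)=1/2$**, which gives $0.625<\alpha_*<0.63$. At this point the standard spin-wave frequency $2\sqrt{h(h-2f)}$ of the $z$-polarized state vanishes for $h=1$.

At $h=1$ the mean-field flow of $\mathbf x=(x,y,z)$ has velocity

$$v=(2y,\;4xz-2x,\;-4xy).$$

Its separatrix $\Gamma$ is the zero set of

$$\Delta=(1-x^2-z)^2+(1-|\mathbf x|^2)^2 .$$

On $\Gamma$ we have $z=1-x^2$ and $y^2=x^2(1-x^2)$. The separatrix consists of the saddle $(0,0,1)$ and two loops $x=\pm\operatorname{sech}2t$.

## III. Method

### A. Spin waves and the total spin

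As in spin-wave theory [7,9], we count spin waves through the depletion of the total spin,

$$D=1+\frac N2(1-|\mathbf m|^2)=\frac1N\sum_{i\ne j}(1-S_{ij}),$$

where $S_{ij}$ exchanges two spins. For total spin $N/2-n$ one has $D=2n(N+1-n)/N$, which lies between $n$ and $2n$. Write $\sigma$ for the column of all $3N$ Pauli operators.

**Lemma 1.** *Let $\mathsf A$ be a real symmetric $3N\times3N$ matrix of bounded norm that annihilates site-independent vectors. Suppose the $3\times3$ diagonal blocks of $\mathsf A$ and $\mathsf A^2$ are $O(N^{\gamma-1})$, with $0<\gamma<1$. If $\mathsf A\le\lambda$ for a fixed $\lambda>0$, then*

$$\sigma\cdot\mathsf A\sigma\le2\lambda D+CN^\gamma .$$

*Proof.* We square the interaction of one spin with all the others, in the spirit of Anderson's bound [12]. Let $\mathsf L$ be real symmetric with zero diagonal blocks. Put $\varphi_i^\mu=(\mathsf L\sigma)_i^\mu$ and $V_i=\sum_\mu\sigma_i^\mu\varphi_i^\mu$. Then

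$$V_i^2=\sum_\mu(\varphi_i^\mu)^2+\frac i2\sum_{\mu\nu\rho}\epsilon_{\mu\nu\rho}\,\sigma_i^\rho[\varphi_i^\mu,\varphi_i^\nu].$$

The last term has norm at most $C\sum_j\|\mathsf L_{ij}\|^2$. Summing $2V_i\le1+V_i^2$ over $i$ gives

$$\sigma\cdot(2\mathsf L-\mathsf L^2)\sigma\le N+C\operatorname{tr}\mathsf L^2 .\tag{4}$$

Let $\mathsf P$ project onto site-independent vectors, and set $\mathsf B=1-(1-\mathsf A/\lambda)^{1/2}$. Then $\mathsf B^2\le\mathsf A^2/\lambda^2$ and $2\mathsf B=\mathsf A/\lambda+\mathsf B^2$. Hence $\mathsf L_0=\mathsf P+\mathsf B$ has diagonal blocks $O(N^{\gamma-1})$, and

$$\operatorname{tr}\mathsf L_0^2\le CN^\gamma,\qquad 2\mathsf L_0-\mathsf L_0^2=\mathsf P+\mathsf A/\lambda .$$

Apply (4) to $\mathsf L_0$ with its diagonal blocks removed. The removal costs $O(N^\gamma)$, because $\|\sigma\cdot\mathsf M\sigma\|\le3N\|\mathsf M\|$ for any matrix $\mathsf M$. Since $\sigma\cdot\mathsf P\sigma=N+2-2D$, the claim follows. ∎

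Except in Theorem 3 we have $\alpha<3/4$. We fix $\gamma_0<\gamma<a<1/2$ and put $\mathcal D=D+N^a$.

Write $B\in\mathcal O_k$ if $\mathcal D^uB\mathcal D^{-u-k}$ is bounded uniformly in $N$ for each real $u$. Clearly $\mathcal O_k\mathcal O_l\subset\mathcal O_{k+l}$. If $B$ is bounded and changes $n$ by a bounded amount, splitting it into bands gives

$$\mathcal D^uB\mathcal D^{-u}=B+O(N^{-a}),\tag{5}$$

so $B\in\mathcal O_0$.

An operator quadratic in the spins changes $n$ by at most 2. Apply Lemma 1 to $\pm\mathsf A$, and then (5) to $\mathcal D^{-1/2}(\sigma\cdot\mathsf A\sigma)\mathcal D^{-1/2}$. This shows that $\sigma\cdot\mathsf A\sigma\in\mathcal O_1$. In particular $W^{\mu\nu}\in\mathcal O_1$, so the last terms are small in the exact equations

$$\dot X=2hY,\qquad \dot Y=2\{X,Z\}-2hX+\tfrac4NW^{xz},\qquad \dot Z=-2\{X,Y\}-\tfrac4NW^{xy}.\tag{6}$$

Let $\mathcal H_j$ be the space with at most $j$ spins reversed relative to $\psi_0$. It is invariant under $D$, and $D\le2j$ on it. For fixed $j$, the operators $N(1-X^2)$, $W^{xx}$ and $\sqrt NZ$ are bounded on $\mathcal H_j$, and $H\mathcal H_j\subset\mathcal H_{j+1}$. Therefore

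$$(\sqrt N\mathcal E)^j\psi_0=(-\sqrt NZ)^j\psi_0+O(N^{-1/2}),\qquad \mathcal E^j\psi_0\in\mathcal H_j .\tag{7}$$

By the central limit theorem, the distribution of $\sqrt N\mathcal E$ in $\psi_0$ converges to the standard normal law, with all moments.

### B. Functions of the collective spin

For a smooth real function $U(\mathbf x)$, let $\hat U=\int\tilde U(k)e^{ik\cdot\mathbf m}dk$ be its Weyl quantization, with $\tilde U$ the Fourier transform. It sends polynomials to symmetrized products. Since $\|k\cdot\mathbf m\|\le|k|$, it depends only on $U$ near the closed unit ball [13].

Let $|U|_4$ be the $C^4$ norm on the ball of radius 2. Appendix B proves

$$\|\hat U\|\le C|U|_4,\qquad \|[\hat U,B]\|\le C|U|_4\max_\mu\|[m_\mu,B]\|,\tag{8a}$$

$$\|\hat U\hat V-\widehat{UV}\|\le C|U|_4|V|_4/N,\tag{8b}$$

$$\big\|\big(i[H,\hat U]-\widehat{v\cdot\nabla U}\big)\phi\big\|\le C|U|_4\big(N^{-1/2}\|\phi\|+N^{-1}\|\mathcal D\phi\|\big),\tag{8c}$$

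$$\hat U\ge-C|\sqrt U|_4^2/N\quad\text{if $U>0$ on that ball}.\tag{8d}$$

The same estimates hold for matrix-valued functions.

### C. An escape function

Critical orbits spend almost all their time near the saddle. We express this through a logarithmic escape function, of the kind used for hyperbolic trapping [14]. On $\Gamma$,

$$v\cdot\nabla\big(yG(x)\big)=\mathcal L_0G:=2x^2(1-x^2)G'+2x(1-2x^2)G .$$

Let $\epsilon=N^{-\theta}$, with a small $\theta>0$ fixed below, and define

$$\rho=\sqrt{x^2+\epsilon^2},\qquad g=\frac{\ln(1+x^2/\epsilon^2)}{\ln\epsilon^{-2}},\qquad G_0=\frac gx-\frac x{2\rho}.$$

For $|x|\le1$ we have $xg'\le2/\ln\epsilon^{-2}$ and $x^2g\ge x^2-1/\ln\epsilon^{-2}$. Hence

$$\mathcal L_0(g/x)=2x(1-x^2)g'-2x^2g\le-2x^2+6/\ln\epsilon^{-2}.$$

Also $\mathcal L_0(-x/2\rho)\le-x^2(1-2x^2)/\rho\le-\rho+\epsilon+2x^2$. Thus, on $[-1,1]$,

$$\mathcal L_0G_0\le-\rho+\frac C{\ln N},\qquad |xG_0|\le2 .\tag{9}$$

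By scaling, $G_0^{(j)}=O(\epsilon^{-1-j})$ on the whole line.

## IV. Results

**Theorem 1 (scaling function).** *Let $0\le\alpha<\alpha_*$. For a smooth function $F$ with $F(0)=0$, put*

$$I_\pm=4\int_0^1\frac{F(\pm x)}{x\sqrt{1-x^2}}\,dx .$$

*There is $c>0$ such that, uniformly in $|s|\le s_0$ and $0<T\le c\ln^2N$,*

$$\ln N\;\overline{\langle F(X)\rangle}=\Phi(-s)\,I_++\Phi(s)\,\frac{I_++I_-}2+O\!\Big(\frac{\ln N}T\Big)+o(1).$$

For $F(x)=x$ we have $I_\pm=\pm2\pi$, which gives Eq. (1). For $F(x)=x^2$ we obtain $\overline{\langle X^2\rangle}\simeq4/\ln N$ throughout the window.

**Theorem 2 (threshold).**

*(a) If $\alpha<\alpha_*$ and $\gamma_0<b<1/2$, there is $c>0$ such that $\|D\psi(t)\|\le CN^b$ for all $0\le t\le c\ln^2N$.*

*(b) If $\alpha_*<\alpha<3/4$, there is $\eta>0$ such that $\|D\psi(t)\|\ge N^{1/2+\eta}$ for some $0\le t\le C\ln N$.*

**Theorem 3 (ordered phase).** *Let $0\le\alpha<1$ and $\lambda=\max(f,1/2)$, and fix $0<h<2\sqrt{\lambda(1-\lambda)}$. For every $\eta>0$ there is $c>0$ such that*

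$$\langle X\rangle_t\ge x_0-\eta\quad\text{for }0\le t\le e^{cN},\qquad x_0=\sqrt{1-\frac{h^2}{4\lambda(1-\lambda)}} .$$

For $\alpha\le\alpha_*$ this covers every $h<1$. The bound $x_0=\sqrt{1-h^2}$ is then optimal, because the mean-field oscillation attains it.

We prove Theorem 2(a) first, since Theorem 1 relies on it.

### A. Spin waves below the threshold

Take $a<b$, and let $\Pi$ project onto $D\le N^b$. We first study the *truncated dynamics*, generated by $\Pi H\Pi$ on the range of $\Pi$. We keep the same letters for the compressed operators. Since $\Pi$ commutes with $\mathbf m$ and $D$, Eqs. (5)–(8) remain valid, and now $W^{\mu\nu}=O(N^b)$.

*Step 1: an almost conserved quantity.* Define

$$Q=h\mathcal D-W^{xx}.$$

Lemma 1 with $f<\lambda<1/2$ gives $Q\ge c\mathcal D$. This is where $\alpha<\alpha_*$ enters. By (5), the conjugates of $\mathcal D^{-1/2}Q\mathcal D^{-1/2}$ by powers of $\mathcal D$ have bounded inverses. Hence $Q\in\mathcal O_1$ and $Q^{-1}\in\mathcal O_{-1}$.

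Up to a constant,

$$H-Q=\tfrac12hN\big[Y^2+(1-Z)^2\big]-N(1-h/2)X^2 .$$

This commutes with $D$, and $X$ commutes with $W^{xx}$. Using $N[Y,W^{xx}]=-4iW^{xz}$ and $N[Z,W^{xx}]=4iW^{xy}$, we find

$$\dot Q=-2h\big(\{Y,W^{xz}\}+\{1-Z,W^{xy}\}\big).\tag{10}$$

Both coefficients, $Y$ and $1-Z$, vanish at the saddle.

*Step 2: a weighted moment.* Fix an integer $p\ge4/(b-a)$. For any truncated solution $\psi$, the vector $\phi=Q^p\psi$ obeys

$$\partial_t\phi=-iH\phi+R\phi,\qquad R=\sum_{j=0}^{p-1}Q^j\dot QQ^{-j-1}.$$

Each $N[m_\mu,W^{\nu\rho}]$ is a linear combination of $W$'s. Commuting $\mathbf m$ with $W$, $Q$ or $Q^{-1}$ therefore gains a factor $1/N$ without changing the class. By (10), there is a constant $K$ with

$$R=B_1Y+B_2(1-Z)+O(1/N),\qquad \|B_i\|\le K,\qquad \|[m_\mu,B_i]\|\le C/N .$$

Choose a smooth function $\Omega$ with bounded derivatives, lying between two positive constants, such that $\Omega(u)=e^{3Ku}$ for $|u|\le3$. Put

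$$w=\Omega\big(yG_0(x)\big),\qquad \mathcal N[\psi]=\langle\phi,\hat w\phi\rangle .$$

We will quantize finitely many functions. Each has $C^4$ norm bounded by a constant times a power of $1/\epsilon$, and these powers do not depend on $\theta$. Fix $\theta$ so small that every resulting power of $1/\epsilon$ below is at most $N^{1/10}$. By (8d), $\mathcal N[\psi]$ is then comparable to $\|\phi\|^2$.

Let $u=\sqrt{w\rho}$. Equations (8a) and (8b) give

$$\hat wB_1Y=\hat u\,B_1\,\widehat{(wy/u)}+O(N^{-9/10}),$$

and similarly for $B_2(1-Z)$. The Cauchy–Schwarz inequality, (8b) and (8c) now yield

$$\frac{d\mathcal N}{dt}\le\langle\phi,\hat U\phi\rangle+CN^{-2/5}\|\phi\|^2,\qquad U=v\cdot\nabla w+Kw\Big[2\rho+\frac{y^2+(1-z)^2}\rho\Big].$$

On $\Gamma$ we have $y^2+(1-z)^2=x^2$, so the bracket is at most $3\rho$. There, also, $v\cdot\nabla w=3Kw\,\mathcal L_0G_0$. Thus (9) gives $U\le C/\ln N$ on $\Gamma$.

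Łojasiewicz's inequality [15] states that $\operatorname{dist}(\mathbf x,\Gamma)^q\le C\Delta$ on the ball, for some $q$. The derivative bounds on $U$ then give

$$U\le C/\ln N+\epsilon+CN^{1/10}\Delta .$$

Apply (8d) to the difference of the two sides plus $\epsilon$. By (2), $\hat\Delta\le2\mathcal E^2+C/N$ on the truncated space. Moreover $\|\mathcal E\phi\|\le\|Q^p\mathcal E\psi\|+\|R\phi\|/N$. We conclude that

$$\frac d{dt}\mathcal N[\psi]\le\frac C{\ln N}\,\mathcal N[\psi]+CN^{1/10}\,\mathcal N[\mathcal E\psi].\tag{11}$$

*Step 3: closing the estimate.* Now let $\psi$ start from $\psi_0$. The vectors $\psi_j=(N^{1/4}\mathcal E)^j\psi$ are also solutions. Put $\mathcal N_j=\mathcal N[\psi_j]$.

By (7), $\|\psi_j\|\le CN^{-j/4}$. Since $Q\le CN^b$, it follows that $\mathcal N_{2p}\le C$ at all times. Since $Q$ preserves $\mathcal H_j$ and is $O(N^a)$ there, $\mathcal N_j(0)\le CN^{2ap}$. Equation (11) reads

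$$\frac{d\mathcal N_j}{dt}\le\frac{C\mathcal N_j}{\ln N}+CN^{-2/5}\mathcal N_{j+1}.$$

Summing over $j<2p$ and applying Grönwall's inequality gives $\mathcal N_0\le CN^{2ap}e^{Ct/\ln N}$. For small enough $c$, therefore,

$$\|\mathcal D^p\psi(t)\|\le CN^{ap+1}\qquad(t\le c\ln^2N).$$

*Step 4: removing the truncation.* The discarded term $(1-\Pi)W^{xx}\Pi$ has norm $O(N)$ and acts only where $D>N^b-4$. On $\psi(t)$ its size is at most $CN^{2-(b-a)p}\le CN^{-2}$. By Duhamel's formula, **the exact and truncated states differ by at most $1/N$ for $t\le c\ln^2N$.** Since $D\le N$, Theorem 2(a) follows. ∎

### B. The scaling function

Choose $b$ with $\max(\gamma_0,1/4)<b<1/2$. By Step 4 it suffices to prove Theorem 1 for the truncated dynamics.

*Energy windows.* Let $\chi$ be smooth and real, supported in $[-1,1]$, with $\int\chi^2=1$. Put

$$\phi_\omega(t)=N^{-b/2}\chi\big((H-\omega)/N^b\big)\psi(t).$$

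For any operator $B$, the integral $\int\langle\phi_\omega,B\phi_\omega\rangle d\omega$ is the average of $\langle e^{iuH/N^b}Be^{-iuH/N^b}\rangle$ over $u$, with probability density proportional to $|\tilde\chi(u)|^2$. Since $\|[H,F(X)]\|\le C$,

$$\int\langle\phi_\omega,F(X)\phi_\omega\rangle\,d\omega=\langle F(X)\rangle+O(N^{-b}).\tag{12}$$

Let $E=(\omega+hN)/\sqrt N$. By (7), the law of $E$ under $\|\phi_\omega\|^2d\omega$ converges to a Gaussian of mean $s$ and variance 1. Windows with $|E|>N^{1/4}$ have weight $O(N^{-1/2})$, and we discard them.

*A virial identity.* Fix a remaining window and normalize $\phi\propto\phi_\omega$. Set

$$e=-\omega/N,\qquad P(x)=1-x^2-(e-x^2)^2/h^2 .$$

Equation (2) and $|\mathbf m|^2=1+O(N^{b-1})$ imply

$$Z\phi=h^{-1}(e-X^2)\phi+O(N^{b-1}),\qquad Y^2\phi=P(X)\phi+O(N^{b-1}).\tag{13}$$

The operators $Y\pm iZ$ shift $X$ by $\pm2/N$. Taylor expansion therefore gives

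$$i[H,G(X)]=2hG'(X)Y+O(\|G''\|_\infty/N),\qquad [Y,G(X)]=O(\|G'\|_\infty/N).\tag{14}$$

Let $r=N^{-1/4}$. Call $G$ *admissible* if $G^{(j)}=O(r^{-1-j})$ on $[-1,1]$ for $j\le2$. For such $G$, Eqs. (6), (13) and (14) give

$$\frac d{dt}\langle G(X)Y\rangle=\langle(\mathcal LG)(X)\rangle+O(N^{b-1/2}),\qquad \mathcal LG=h(2PG'+P'G),$$

$$\|YG(X)\phi\|^2=\langle(G^2P)(X)\rangle+O(N^{b-1/2}).\tag{15}$$

If also $G^2P\le C$, the quantity $\langle G(X)Y\rangle$ is bounded. Integrating in time gives

$$\overline{\langle\mathcal LG\rangle}=O(1/T)+O(N^{b-1/2}).\tag{16}$$

Take first $G=G_0$. Since $P=x^2(1-x^2)+O(N^{-1/4})$ in $C^1$, Eqs. (9) and (16) give, in every remaining window,

$$\overline{\langle|X|\rangle}\le C/\ln N+C/T .\tag{17}$$

Now fix $\eta>0$ and assume $\eta\le|E|\le1/\eta$. We can factor

$$h^2P=(x^2-x_-^2)(x_+^2-x^2),\qquad x_-^2=-2Er^2(1+o(1)),\qquad x_+=1-o(1)\le1 .$$

On a maximal interval $[x_1,x_2]$ where $P\ge0$, let $F_{\rm cl}$ be the mean of $F$ with weight $P^{-1/2}$. Then

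$$G(x)=\frac1{2h\sqrt{P(x)}}\int_{x_1}^x\frac{F(u)-F_{\rm cl}}{\sqrt{P(u)}}\,du\quad\text{solves}\quad \mathcal LG=F-F_{\rm cl}.\tag{18}$$

Appendix C shows that $G$ continues smoothly through the turning points and obeys the admissibility bounds. It also shows that $G^2P\le C$, with $C$ independent of $\eta$.

On each half-line, the integral of $P^{-1/2}$ over $\{P>0\}$ equals $\frac14\ln N+O(1)$. The corresponding integrals of $FP^{-1/2}$ converge to $I_\pm/4$.

*Above the barrier.* If $E>0$, the only interval is $[-x_+,x_+]$. Equation (16) gives

$$\overline{\langle F\rangle}=\frac{I_++I_-+o(1)}{2\ln N}+O(1/T).\tag{19}$$

*Below the barrier.* If $E<0$, there are two intervals $\pm[x_-,x_+]$, with $x_-$ of order $r$. We introduce two cutoffs with values in $[0,1]$, both smooth on the scale $r$:

- $\zeta=1$ for $|x|\le2x_-/3$, and $\zeta=0$ for $|x|\ge5x_-/6$.
- $\kappa=1$ for $x\le-x_-/2$, and $\kappa=0$ for $x\ge x_-/2$.

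On the support of $\zeta$ we have $P\le-cr^2$. Applying (15) to $\zeta/r$ gives

$$\|Y\zeta\phi\|^2+cr^2\|\zeta\phi\|^2\le CN^{b-1}.\tag{20}$$

Thus the forbidden region has weight $O(N^{b-1/2})$. Since $\kappa'=\zeta\kappa'\zeta$, Eqs. (14) and (20) also give

$$\Big|\frac d{dt}\langle\kappa\rangle\Big|\le\frac Cr\|Y\zeta\phi\|\,\|\zeta\phi\|+\frac C{Nr^2}\le CN^{b-1/2}.$$

At $t=0$ use $\kappa\le2(1-x)$ and (12). Integrated over these windows, $\langle\kappa\rangle$ therefore remains $O(N^{-b}+TN^{b-1/2})$.

Define $G$ by (18) on each side, and cut it off smoothly between $|x|=2x_-/3$ and $|x|=x_-/2$. The result is admissible, and

$$\mathcal LG=F-F_{\rm cl}^++O(\zeta^2+\kappa),$$

where $F^+_{\rm cl}$ belongs to the positive interval. Up to errors whose integral over the windows is polynomially small in $N$, Eq. (16) gives

$$\overline{\langle F\rangle}=\frac{I_++o(1)}{\ln N}+O(1/T).\tag{21}$$

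Finally insert (19) and (21) into (12). For $|E|<\eta$ and $|E|>1/\eta$, use (17) and $|F(x)|\le C|x|$. The limiting weight of those windows tends to zero with $\eta$, and the limiting weight of $E<0$ is $\Phi(-s)$. Letting $N\to\infty$ and then $\eta\to0$ proves Theorem 1. ∎

The proof uses only the zero row sums, the bound on $\|\tilde J\|$, Eq. (3) with $\gamma<1/2$, and a largest eigenvalue bounded below $1/2$. Theorem 1 thus holds on any lattice or graph with these properties.

### C. Spin waves above the threshold

We now prove Theorem 2(b), using the exact dynamics. Here $1/2<f<1$.

*The longest-wavelength mode.* Let $c_j=\sqrt2\cos(2\pi j/N)$ and $\xi_\mu=N^{-1/2}\sum_jc_j\sigma_j^\mu$. The vector $(c_j)$ is an eigenvector of $\tilde J$ with eigenvalue $f_N\to f$. Lemma 1 gives $\xi_\mu^2\le C\mathcal D$, and $N^{-1/2}\xi_\mu\in\mathcal O_0$.

The equations of motion for $\xi$ contain the matrix

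$$c_iJ_{ij}=\frac{c_i}N+\frac{f_Nc_j}N+\Big(c_i\tilde J_{ij}-\frac{f_Nc_j}N\Big)-\frac{c_i\delta_{ij}}N .$$

The matrix in parentheses has bounded norm, zero row and column sums, and diagonal entries $O(1/N)$. Its squared row and column norms are $O(N^{\gamma-1})$. By Lemma 1 it contributes operators in $\mathcal O_1$. Hence

$$\dot\xi=(\hat{\mathsf M}+o(1))\,\xi+N^{-1/2}\mathcal O_1,\qquad \mathsf M=\begin{pmatrix}0&2&0\\4fz-2&0&4x\\-4fy&-4x&0\end{pmatrix}.\tag{22}$$

The classical system $\dot{\mathbf x}=v$, $\dot{\boldsymbol\zeta}=\mathsf M\boldsymbol\zeta$ conserves $\mathbf x\cdot\boldsymbol\zeta$.

**Lemma 2.** *No nonzero solution with $\mathbf x\in\Gamma$ and $\mathbf x\cdot\boldsymbol\zeta=0$ is bounded on the whole time axis.*

*Proof.* At the saddle, $\zeta_z=0$ and $\ddot\zeta_x=4(2f-1)\zeta_x$, so the claim holds there.

On a loop put $u=2t$, so that $x=\pm\operatorname{sech}u$ and $z=\tanh^2u$. The constraint forces $\zeta_x(0)=0$, so we may write $\zeta_x=\varphi(u)\tanh u$ with $\varphi$ smooth. Eliminating $\zeta_z$ with the constraint gives

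$$-\varphi''-2f\operatorname{sech}^2(u)\,\varphi=-(2f-1)\varphi .\tag{23}$$

Write $2f=\ell(\ell+1)$, where $0<\ell<1$. This Pöschl–Teller operator has exactly one bound state, at energy $-\ell^2$ [16]. Since $\ell^2=2f-\ell>2f-1>0$, Eq. (23) has no nonzero bounded solution. ∎

*A growing quadratic form.* We use Lewowicz's construction [17]. By Lemma 2 and compactness, there is $L_0$ such that every such solution satisfies $\max_{|t|\le L_0}|\boldsymbol\zeta(t)|\ge2|\boldsymbol\zeta(0)|$. The maximum over $[-L,L]$ then grows exponentially in $L$ and is attained within $L_0$ of an endpoint. For a large fixed $L$, therefore,

$$|\boldsymbol\zeta(L)|^2+|\boldsymbol\zeta(-L)|^2\ge5|\boldsymbol\zeta(0)|^2 .$$

For arbitrary initial data $(\mathbf x,\boldsymbol\zeta)$, define a smooth symmetric matrix $\mathsf q(\mathbf x)$ by

$$\boldsymbol\zeta\cdot\mathsf q\boldsymbol\zeta=\int_0^L|\boldsymbol\zeta(t)|^2dt-\int_{-L}^0|\boldsymbol\zeta(t)|^2dt+\beta|\boldsymbol\zeta|^2 .$$

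Its derivative along the flow is $\mathsf q'=v\cdot\nabla\mathsf q+\mathsf q\mathsf M+\mathsf M^T\mathsf q$. For small $\beta>0$, we have $\boldsymbol\zeta\cdot\mathsf q'\boldsymbol\zeta\ge2|\boldsymbol\zeta|^2$ whenever $\mathbf x\in\Gamma$ and $\mathbf x\cdot\boldsymbol\zeta=0$. By compactness,

$$\mathsf q'+C(\mathbf x\mathbf x^T+\Delta)\ge1\qquad(|\mathbf x|\le2).\tag{24}$$

*The quantum estimate.* Let $\Xi$ be the column $(\xi_\mu\psi)_\mu$, and put

$$\mathcal Y=\langle\Xi,\hat{\mathsf q}\,\Xi\rangle,\qquad \Lambda=N^{-1/2}\|\mathcal D\psi\| .$$

Since $\|\mathcal D\Xi\|\le CN\Lambda$, Eqs. (8) and (22) give

$$\frac{d\mathcal Y}{dt}=\langle\Xi,\widehat{\mathsf q'}\,\Xi\rangle+o(1)\|\Xi\|^2+O(\Lambda\|\Xi\|).$$

We bound the two penalty terms in (24). First,

$$\mathbf m\cdot\xi=-2N^{-3/2}\sum_{i\ne j}c_j(1-S_{ij}).$$

This commutes with $D$ and lies between $\pm CN^{-1/2}D$, so $\|\mathbf m\cdot\xi\,\psi\|\le C\Lambda$.

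Second, by (2) and (8b),

$$\langle\Xi,\hat\Delta\Xi\rangle\le C\|\mathcal E\Xi\|^2+C\Lambda^2+o(1)\|\Xi\|^2 .$$

Here $[\mathcal E,\xi_\mu]=O(N^{-1/2})$. Because $\mathcal E\in\mathcal O_0$ and $\|\mathcal E\psi\|=hN^{-1/2}$,

$$\|\xi_\mu\mathcal E\psi\|^2\le C\|\mathcal E\psi\|\,\|\mathcal D\mathcal E\psi\|\le C\Lambda .$$

Combining these bounds with (24), (8d) and $|\mathcal Y|\le C\|\Xi\|^2$, we obtain

$$\frac{d\mathcal Y}{dt}\ge c_1\mathcal Y-C(\Lambda+\Lambda^2).\tag{25}$$

At $t=0$ we have $\xi_x\psi_0=0$, while $\xi_y\psi_0$ and $\xi_z\psi_0$ are unit vectors in $\mathcal H_1$ that differ by a factor $\pm i$. On $\mathcal H_1$, $\hat{\mathsf q}=\mathsf q(1,0,0)+O(N^{-1/2})$. The classical symmetry $(t,y,\zeta_y)\to(-t,-y,-\zeta_y)$ gives $\mathsf q_{yy}=\mathsf q_{zz}=\beta$ at that point. Hence $\mathcal Y(0)=2\beta+o(1)$.

The commutator $[H,\mathcal D]=[D,W^{xx}]$ lies in $\mathcal O_1$, since $W^{xx}$ changes $D$ by at most 4. Thus $\Lambda(t)\le N^{a-1/2}e^{C_1t}$. Up to the time $t_1=(1/2-a)\ln N/(2C_1)$ we have $\Lambda=o(1)$, and (25) gives

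$$\mathcal Y(t_1)\ge\beta e^{c_1t_1}=:\beta N^{6\eta}.$$

Suppose that $\Lambda\le N^{2\eta}$ until $t_2=t_1+c_1^{-1}\ln N$. Then (25) gives $\mathcal Y(t_2)\ge cN^{1+6\eta}$, contradicting $\mathcal Y\le CN$. So $\|\mathcal D\psi\|>N^{1/2+2\eta}$ at some $t\le t_2$, which proves Theorem 2(b). ∎

### D. Lifetime of the ordered phase

Theorem 3 follows from an energy barrier. Related arguments appear in [3] for $\alpha=0$ and in [18] for metastable quantum magnets. We turn the barrier into a lifetime by a Combes–Thomas estimate [19].

Lemma 1 gives $W^{xx}\le\lambda N(1-|\mathbf m|^2)+o(N)$. Since $Y^2\ge0$ and $\lambda Z^2-hZ\ge-h^2/4\lambda$,

$$\mathcal E\ge(1-\lambda)(x_0^2-X^2)-o(1).\tag{26}$$

We may assume $\eta<x_0$, and we put $x_1=x_0-\eta/3$. Let $\Pi_+$ and $\Pi_1$ project onto $X\ge0$ and $0\le X\le x_1$. Denote the corresponding compressions of $\mathcal E$ by $\mathcal E_+$ and $\mathcal E_1$. By (26), $\mathcal E_1\ge3\varepsilon$ for some fixed $\varepsilon>0$.

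Let $\Pi_<$ be the spectral projector of $\mathcal E_+$ onto $(-\infty,\varepsilon]$. Chebyshev's inequality gives $\|(1-\Pi_<)\psi_0\|=O(N^{-1/2})$. With $V=\Pi_1\mathcal E(\Pi_+-\Pi_1)$, we have $\mathcal E_1\Pi_1\Pi_<-\Pi_1\Pi_<\mathcal E_+=-V\Pi_<$. The solution of this equation is

$$\Pi_1\Pi_<=-\int_0^\infty e^{-u\mathcal E_1}\,V\,\Pi_<e^{u\mathcal E_+}\,du .$$

Let $U=e^{\beta N(x_1-X)}$. The operator $\mathcal E$ is bounded and changes $X$ by at most $2/N$. For a small fixed $\beta>0$, therefore, $\|U\mathcal E_1U^{-1}-\mathcal E_1\|\le\varepsilon$ and $\|UV\|\le C$. It follows that $\|Ue^{-u\mathcal E_1}U^{-1}\|\le e^{-2\varepsilon u}$, and hence $\|U\Pi_1\Pi_<\|\le C$.

Thus every unit vector in the range of $\Pi_<$ has amplitude $O(e^{-\beta\eta N/3})$ in the region $X\le x_0-2\eta/3$. In particular, $(\mathcal E-\mathcal E_+)\Pi_<$ is equally small. By Duhamel's formula, $\psi(t)$ stays within $O(N^{-1/2}+tNe^{-\beta\eta N/3})$ of that range. This proves Theorem 3. ∎

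## V. Conclusions

We have proved the mean-field universality suggested in [1] for the exact quantum dynamics, extended it from $\alpha\lesssim0.5$ to $\alpha<\alpha_*\simeq0.625$, and found the scaling function. The threshold is where the longest-wavelength spin wave becomes unstable at the saddle. Up to the same threshold, the entire mean-field ordered phase persists for exponentially long times.

The results have three limits.

- They are asymptotic in $N$, so they give no error bars at the sizes simulated in [1].
- Theorem 1 stops at times of order $\ln^2N$. The potential in (23) is not reflectionless for $0<f<1$, so each loop can amplify the spin waves. This suggests that the time scale is optimal for $\alpha>0$, but we have not proved it.
- Theorem 2(b) shows that spin waves outgrow the critical energy window above $\alpha_*$. It does not prove that Eq. (1) fails there, nor does it identify a replacement.

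The regime $\alpha\ge1$ and the two-dimensional short-range model of [1] are not treated here.

## Appendix A: The coupling matrix

We have $J_{ij}\le CN^{\alpha-1}r_{ij}^{-\alpha}$, and summing squares gives (3). The eigenvalues of $\tilde J$ are $0$ and $\lambda_k+1/N$, where

$$\lambda_k=\sum_jJ_{0j}\cos(2\pi kj/N),\qquad 1\le|k|\le N/2 .$$

Split this sum at distance $N/|k|$ and sum the tail by parts. This gives $|\lambda_k|\le C|k|^{\alpha-1}$. For fixed $k\ge1$, Riemann sums and an integration by parts give

$$\lambda_k\to(1-\alpha)\int_0^1u^{-\alpha}\cos(\pi ku)\,du=\alpha(1-\alpha)(\pi k)^{\alpha-1}\int_0^{\pi k}\frac{\sin u}{u^{1+\alpha}}\,du .$$

The last integral is an alternating sum of decreasing terms. The limit is therefore nonnegative and largest at $k=1$.

Finally,

$$f(\alpha)=\int_0^1\cos\big(\pi u^{1/(1-\alpha)}\big)du=\sum_{j\ge0}\frac{(-1)^j\pi^{2j}}{(2j)!}\,\frac{1-\alpha}{2j+1-\alpha}.$$

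The integral shows that $f$ is strictly increasing. The series gives $f(0.625)\simeq0.4998$ and $f(0.63)\simeq0.505$.

## Appendix B: Proof of Eq. (8)

After a fixed cutoff outside the unit ball, Plancherel's theorem gives $\int(1+|k|^2)|\tilde U(k)|dk\le C|U|_4$. Equation (8a) follows from

$$[B,e^{ik\cdot\mathbf m}]=\int_0^1e^{iuk\cdot\mathbf m}\,[B,ik\cdot\mathbf m]\,e^{i(1-u)k\cdot\mathbf m}\,du .$$

Equation (8b) follows from $\|e^{iA}e^{iB}-e^{i(A+B)}\|\le\frac12\|[A,B]\|$ for self-adjoint $A,B$, because $[m_\mu,m_\nu]=O(1/N)$.

For (8c), take $B=H$ in the displayed formula. By (6), $\dot{\mathbf m}=\hat v+O(N^{-1/2})+N^{-1}\mathcal O_1$, and the exponentials commute with $\mathcal D$. Moving $\hat v$ to the left costs $O(|k|^2/N)$. The argument for (8b) then replaces $\hat v\cdot\widehat{\nabla U}$ by $\widehat{v\cdot\nabla U}$.

Equation (8d) is (8b) applied to two factors $\sqrt U$.

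## Appendix C: Bounds on the function (18)

Since $|F(x)|\le C|x|$, the substitution $u=x^2$ bounds $\int|F|P^{-1/2}dx$ independently of $\eta$. Hence $G^2P\le C$ where $P\ge0$. Where $P<0$ this bound is automatic.

By the choice of $F_{\rm cl}$, the integral in (18) may start at either turning point $x_i$. Write $P(x)=(x-x_i)p(x)$ and $x_u=x_i+u(x-x_i)$. Then

$$G(x)=\frac{\operatorname{sgn}p}{2h}\int_0^1\frac{F(x_u)-F_{\rm cl}}{\sqrt{u\,p(x)\,p(x_u)}}\,du .$$

This formula continues $G$ smoothly through $x_i$ as a solution of $\mathcal LG=F-F_{\rm cl}$. There are three regions to check.

- For $1/2\le|x|\le1$, use the outer turning point. There $|p|$ is of order one, so $G$ is bounded in $C^2$.
- For $E<0$ and $x_-/2\le|x|\le2x_-$, use the inner turning point. There $|p|$ is of order $r$ and $p^{(j)}=O(r^{1-j})$, so $G^{(j)}=O(r^{-1-j})$.
- In the rest of the allowed region, $P$ is of order $\varrho^2$, where $\varrho=|x|+r$, and $P'=O(\varrho)$. Thus $G=O(1/\varrho)$. The differential equation and its derivative give $G'=O(\varrho^{-2})$ and $G''=O(\varrho^{-3})$.

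These derivative bounds depend on $\eta$, but they enter only the polynomially small errors.
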